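\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Classical Models for a Quantum Wasserstein Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

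\begin{document}

\begin{abstract}
    We show that the quantum Wasserstein divergence of De Palma and Trevisan satisfies not only the triangle inequality, but every metric inequality that holds for the classical $2$-Wasserstein distance on Euclidean spaces of arbitrary dimension, and in general no others. Indeed, every finite set of states can be modeled by probability measures with arbitrarily small error, and with no error for generic states in finite dimensions. The proof dilates quantum channels to a representation of a free group and then replaces the free group by a finite one. We also determine the bounded cost operators for which the divergence is a metric.
\end{abstract}

\maketitle

\section{Introduction}

The quadratic Wasserstein distance
\begin{equation*}
    W_2(\mu,\nu)^2=\inf_\gamma\int_{\mathbb R^N\times\mathbb R^N}\abs{s-t}^2\,d\gamma(s,t),
\end{equation*}
where $\gamma$ ranges over the couplings of $\mu$ and $\nu$, obeys many inequalities besides the triangle inequality. For instance, it is nonnegatively curved in the sense of Alexandrov and has Markov type $2$ with constant $1$ \cite{Zol16}. For its quantum analogs (see \cite{Bea25} for a survey), already the triangle inequality is delicate, and for some of them it is false \cite{Mil26}.

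We study the transport problem of De Palma and Trevisan \cite{DPT21,DPT24}, in which couplings are replaced by quantum channels. Fix a tuple $\bm x=(x_1,\dots,x_d)$ of self-adjoint cost operators on a Hilbert space $H$. For states $\rho$ and $\sigma$, let $\mathcal C(\rho,\sigma)$ be the set of normal unital completely positive maps $\Phi$ with $\Phi_\ast(\sigma)=\rho$. The \emph{quantum Wasserstein divergence} is given by $W(\rho,\sigma)^2=\inf_{\Phi\in\mathcal C(\rho,\sigma)}C_{\rho,\sigma}(\Phi)$, where
\begin{equation*}
    C_{\rho,\sigma}(\Phi)=\sum_{k=1}^d\bigl(\norm{x_k}_\rho^2+\norm{x_k}_\sigma^2-2\langle\Phi(x_k),x_k\rangle_\sigma\bigr)
\end{equation*}
and $\langle a,b\rangle_\rho=\tr(a^\ast\rho^{1/2}b\rho^{1/2})$ is the KMS inner product. This is the quantity denoted by $W_{2,\mathrm{DPT}}$ in \cite{Wir25}. It arises from the original distance $D$ of \cite{DPT21} by removing the self-distances $D(\rho,\rho)^2=\sum_k\norm{[x_k,\rho^{1/2}]}_2^2$, that is,
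\begin{equation}\label{eq:D}
    D(\rho,\sigma)^2=W(\rho,\sigma)^2+\tfrac12D(\rho,\rho)^2+\tfrac12D(\sigma,\sigma)^2.
\end{equation}

\begin{conjecture}[De Palma, Trevisan \cite{DPT24}, see {\cite[Conjecture 1]{BPTV24}}]
    The divergence $W$ is a metric, provided that $\bm x$ satisfies a suitable non-degeneracy condition.
\end{conjecture}

Bunth, Pitrik, Titkos and Virosztek \cite{BPTV24,BPTV25} proved the triangle inequality for triples containing a pure state. Wirth \cite{Wir25} then proved it for all states by means of an integral representation of the cost. It is natural to ask which other inequalities for $W_2$ survive quantization. Our main result shows that all of them do.

\begin{maintheorem}
    For all states $\rho_1,\dots,\rho_n$ and every $\varepsilon>0$ there are finitely supported probability measures $\mu_1,\dots,\mu_n$ on some $\mathbb R^N$ such that
    \begin{equation*}
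        W_2(\mu_i,\mu_j)^2=W(\rho_i,\rho_j)^2+\varepsilon\qquad(i\neq j).
    \end{equation*}
    If $\dim H<\infty$, then $\varepsilon=0$ is allowed for all $(\rho_1,\dots,\rho_n)$ in an explicit open set of full measure that does not depend on $\bm x$.
\end{maintheorem}

This is proved in Theorems~\ref{thm:models} and~\ref{thm:exact}. It implies that a continuous inequality between the mutual distances of $n$ points holds for all quantum Wasserstein divergences if and only if it holds for $W_2$ in all dimensions (Corollary~\ref{cor:transfer}). The case $n=3$ is Wirth's triangle inequality, which we do not use in the proof. Larger $n$ yield the inequalities of nonnegative curvature and Markov type $2$ with constant $1$, and we also obtain a Kirszbraun theorem (Corollary~\ref{cor:examples}). The dimension $N$ depends on the states and on $\varepsilon$, and we do not know whether $\varepsilon=0$ is possible for all tuples of states.

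For bounded cost operators we also identify the non-degeneracy condition in the conjecture: $W$ is a metric if and only if the expectation values of $\bm x$ separate the \emph{pure} states (Theorem~\ref{thm:definite}). Moreover, for faithful states and irreducible $\bm x$ in finite dimensions, the triangle inequality is strict (Theorem~\ref{thm:strict}).

The proof of the main result has two steps. We first write $W$ as the distance between orbits of a group acting orthogonally on a Hilbert space (Theorem~\ref{thm:orbit}), using a dilation theorem of Bo\.zejko \cite{Boz89}. We then show that for finitely many orbits, the group can be replaced by a finite one (Proposition~\ref{prop:finite_group}). Here short words are handled by an approximation property of free groups due to Lubotzky and Shalom \cite{LS04}, and long words by $\mathbb Z/2$-homology covers of graphs, an idea we take from Arzhantseva, Guentner and \v Spakula \cite{AGS12}. The closest work on the classical side is that of Zolotov \cite{Zol17}, who showed that Euclidean Wasserstein spaces, quotients of Euclidean spaces by finite groups and several other classes have the same finite subsets up to arbitrarily small distortion. In his terminology, we prove that finite sets of states are \emph{finite flat spaces}. Comparison inequalities for quotients of Hilbert space were studied in \cite{LPZ19}.

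The cost operators are bounded in Sections~\ref{sec:bounded} and~\ref{sec:exact}. Unbounded cost operators and general von Neumann algebras are treated in Section~\ref{sec:unbounded}.

\subsection*{Notation} A state is a positive operator of trace $1$, and it is faithful if it is injective. We write $\mathbb B(H)$ for the bounded operators, $\norm{\cdot}_2$ for the Hilbert--Schmidt norm and ucp for unital completely positive. The notation $\mathcal C(\rho,\sigma)$ is also used for states $\rho$ on $H$ and $\sigma$ on $K$. Every $\Phi\in\mathcal C(\rho,\sigma)$ has Kraus operators $v_j\colon K\to H$, which satisfy $\Phi(a)=\sum_jv_j^\ast av_j$ and $\sum_jv_j\sigma v_j^\ast=\rho$. The free group on a set $S$ is denoted by $F_S$ and its word length by $\abs{\,\cdot\,}$. If a group $\Gamma$ acts orthogonally on a real Hilbert space, we put $d_\Gamma(\eta,\zeta)=\inf_{g\in\Gamma}\norm{\eta-g\zeta}$.

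\section{Classical models for bounded cost operators}\label{sec:bounded}

In this section we represent the divergence as an orbit distance (Theorem~\ref{thm:orbit}), construct the classical models (Theorem~\ref{thm:models}) and deduce the metric inequalities (Corollaries~\ref{cor:transfer} and~\ref{cor:examples}).

The only input from quantum theory is the following known lemma on the dual of a channel \cite{AC82,Pet84}. We include a proof because our states need not be faithful.

\begin{lemma}\label{lem:dual}
    Let $\rho$, $\sigma$ be states on $H$, $K$. For every $\Phi\in\mathcal C(\rho,\sigma)$ there is $\Phi^\dagger\in\mathcal C(\sigma,\rho)$ such that $\langle\Phi(a),b\rangle_\sigma=\langle a,\Phi^\dagger(b)\rangle_\rho$ for all $a\in\mathbb B(H)$, $b\in\mathbb B(K)$. Moreover, $\norm{\Phi(a)}_\sigma\leq\norm a_\rho$.
\end{lemma}
\begin{proof}
    Let $(v_j)$ be Kraus operators for $\Phi$ and $p$ the support projection of $\rho$. Since $\sum_j\norm{\sigma^{1/2}v_j^\ast\eta}^2=\norm{\rho^{1/2}\eta}^2$ for $\eta\in H$, there are operators $w_j\colon H\to K$ with $w_j\rho^{1/2}=\sigma^{1/2}v_j^\ast$ and $\sum_jw_j^\ast w_j=p$. The normal ucp map
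    \begin{equation*}
        \Phi^\dagger(b)=\sum_jw_j^\ast bw_j+\tr(\sigma b)(1-p)
    \end{equation*}
    satisfies $\rho^{1/2}\Phi^\dagger(b)\rho^{1/2}=\Phi_\ast(\sigma^{1/2}b\sigma^{1/2})$. This gives the duality relation, and the choice $a=1$ shows $\Phi^\dagger\in\mathcal C(\sigma,\rho)$.

    The ucp map $\Theta=\Phi^\dagger\circ\Phi$ is symmetric for $\langle\cdot,\cdot\rangle_\rho$. Hence $\norm{\Theta^m(a)}_\rho^2\leq\norm a_\rho\norm{\Theta^{2m}(a)}_\rho$ for all $m\geq1$. Iterating this and using $\norm{\Theta^m(a)}_\rho\leq\norm{\Theta^m(a)}\leq\norm a$, we get
    \begin{equation*}
        \norm{\Theta(a)}_\rho\leq\norm a_\rho^{1-2^{-m}}\norm a^{2^{-m}}.
    \end{equation*}
    Thus $\norm{\Theta(a)}_\rho\leq\norm a_\rho$, and so $\norm{\Phi(a)}_\sigma^2=\langle a,\Theta(a)\rangle_\rho\leq\norm a_\rho^2$.
\end{proof}

Let $i_\rho(a)=\rho^{1/4}a\rho^{1/4}$, and let $L_\rho$ be the closure of $\{i_\rho(a)\mid a=a^\ast\in\mathbb B(H)\}$ in the Hilbert--Schmidt norm. This is a real Hilbert space, and it contains the unit vector $\rho^{1/2}$. By Lemma~\ref{lem:dual}, every $\Phi\in\mathcal C(\rho,\sigma)$ induces a contraction
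\begin{equation*}
    \Phi^{(2)}\colon L_\rho\to L_\sigma,\quad i_\rho(a)\mapsto i_\sigma(\Phi(a)),
\end{equation*}
whose adjoint is $(\Phi^\dagger)^{(2)}$. These two maps interchange $\rho^{1/2}$ and $\sigma^{1/2}$. Therefore, if we set $E_\rho=(L_\rho\ominus\mathbb R\rho^{1/2})^d$ and apply $\Phi^{(2)}$ in each component, we obtain a contraction $T_\Phi\colon E_\rho\to E_\sigma$. We have
\begin{equation}\label{eq:rules}
    T_{\Phi'\circ\Phi}=T_{\Phi'}T_\Phi,\qquad T_{\Phi^\dagger}=T_\Phi^\ast,\qquad T_{\mathrm{id}}=1,\qquad T_{\Phi_0}=0,
\end{equation}
where $\Phi'\in\mathcal C(\sigma,\tau)$ and $\Phi_0\in\mathcal C(\rho,\sigma)$ is given by $\Phi_0(a)=\tr(\rho a)1$. Define $m_\rho\in\mathbb R^d$ and $\xi_\rho\in E_\rho$ by the orthogonal decompositions $i_\rho(x_k)=m_{\rho,k}\rho^{1/2}+\xi_{\rho,k}$. Then
\begin{equation}\label{eq:centered}
    W(\rho,\sigma)^2=\abs{m_\rho-m_\sigma}^2+\norm{\xi_\rho}^2+\norm{\xi_\sigma}^2-2\sup_{\Phi\in\mathcal C(\rho,\sigma)}\langle\xi_\sigma,T_\Phi\xi_\rho\rangle.
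\end{equation}

We now dilate all the operators $T_\Phi$ simultaneously. Given contractions $(T_s)_{s\in S}$ on a Hilbert space, put $T_1=1$, $T_{s^{-1}}=T_s^\ast$ and $T_g=T_{t_1}\cdots T_{t_m}$ if $g=t_1\cdots t_m\in F_S$ is a reduced word.

\begin{lemma}[Bo\.zejko \cite{Boz89}]\label{lem:dilation}
    If $(T_s)_{s\in S}$ are contractions on a real Hilbert space $E$, then there are an orthogonal representation $\pi$ of $F_S$ on a real Hilbert space $\mathcal H$ and a linear isometry $V\colon E\to\mathcal H$ such that $V^\ast\pi(g)V=T_g$ for all $g\in F_S$.
\end{lemma}
\begin{proof}
    Consider the Cayley tree of $F_S$, in which $g$ is adjacent to $gt$ for $t\in S\cup S^{-1}$. We claim that for every finite subtree $X$ there are isometries $V_g$, $g\in X$, from $E$ into a common Hilbert space $\mathcal K$ with $V_g^\ast V_h=T_{g^{-1}h}$. This is clear for a single vertex. If a new leaf $h=gt$ is attached to $g\in X$, define an isometry $V_h\colon E\to\mathcal K\oplus E$ by
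    \begin{equation*}
        V_h\xi=V_gT_t\xi\oplus(1-T_t^\ast T_t)^{1/2}\xi.
    \end{equation*}
    For $k\in X$, the reduced word of $k^{-1}h$ is that of $k^{-1}g$ followed by $t$. Hence $V_k^\ast V_h=T_{k^{-1}g}T_t=T_{k^{-1}h}$, and the claim follows by induction.

    Consequently, the bilinear form $\langle g\otimes\xi,h\otimes\eta\rangle=\langle\xi,T_{g^{-1}h}\eta\rangle$ on $\mathbb R[F_S]\otimes E$ is positive semidefinite. Let $\mathcal H$ be the associated Hilbert space, $\pi$ the action by left translations and $V\xi=1\otimes\xi$.
\end{proof}

\begin{theorem}[Orbit representation of the divergence]\label{thm:orbit}
    There are a real Hilbert space with an orthogonal action of a group $\Gamma$ and, for every state $\rho$ on $H$, a vector $\eta_\rho$ in this space such that $W(\rho,\sigma)=d_\Gamma(\eta_\rho,\eta_\sigma)$ for all states $\rho$, $\sigma$.
\end{theorem}
\begin{proof}
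    Let $E=\bigoplus_\rho E_\rho$, where the sum is over all states. For $\Phi\in\mathcal C(\rho,\sigma)$, view $T_\Phi$ as an operator on $E$ that vanishes on $E_\rho^\perp$. Let $S$ be the set of all these operators, as $\rho$, $\sigma$ and $\Phi$ vary. By \eqref{eq:rules}, $S$ contains $0$ and is closed under products and adjoints. Apply Lemma~\ref{lem:dilation} with $T_s=s$, so that $\{T_g\mid g\in F_S\}=S\cup\{1\}$.

    Fix $\rho$ and $\sigma$. For $T\in S\cup\{1\}$, the number $\langle\xi_\sigma,T\xi_\rho\rangle$ is either zero or equal to $\langle\xi_\sigma,T_\Phi\xi_\rho\rangle$ for some $\Phi\in\mathcal C(\rho,\sigma)$. The value zero is attained by $\Phi_0$. Thus
    \begin{equation*}
        \sup_{g\in F_S}\langle V\xi_\sigma,\pi(g)V\xi_\rho\rangle=\sup_{\Phi\in\mathcal C(\rho,\sigma)}\langle\xi_\sigma,T_\Phi\xi_\rho\rangle.
    \end{equation*}
    By \eqref{eq:centered} we can take $\eta_\rho=m_\rho\oplus V\xi_\rho$, with $\Gamma=F_S$ acting on $\mathbb R^d\oplus\mathcal H$ by $1\oplus\pi$.
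\end{proof}

These orbits need not carry invariant probability measures. To produce measures, we pass to a finite group. The first step is a form of the fact that free groups have property FD \cite{LS04}. We prove it with the matching argument of Lax \cite{Lax71}.

\begin{lemma}\label{lem:permutations}
    Let $S$ be a finite set, $\pi$ an orthogonal representation of $F_S$ on a real Hilbert space $\mathcal H$ and $\eta_1,\dots,\eta_n\in\mathcal H$. For all $R\in\mathbb N$ and $\delta>0$ there are $M\in\mathbb N$, a homomorphism $\theta$ from $F_S$ to the $M\times M$ permutation matrices and $u_1,\dots,u_n\in\mathbb R^M$ such that
    \begin{equation*}
        \bigl\lvert\,\abs{u_i-\theta(g)u_j}^2-\norm{\eta_i-\pi(g)\eta_j}^2\bigr\rvert\leq\delta
    \end{equation*}
    for all $i,j$ and all $g\in F_S$ with $\abs g\leq R$.
\end{lemma}
\begin{proof}
    Let $\mathcal H_m$ be the finite-dimensional space spanned by the vectors $\pi(g)\eta_i$ with $\abs g\leq m$. For $s\in S$, extend the restriction of $\pi(s)$ to $\mathcal H_R\cap\pi(s)^{-1}\mathcal H_R$ to an orthogonal map $\pi'(s)$ of $\mathcal H_R$. Then $\pi'(s)^{\pm1}=\pi(s)^{\pm1}$ on $\mathcal H_{R-1}$, so the resulting representation satisfies $\pi'(g)\eta_i=\pi(g)\eta_i$ for $\abs g\leq R$. After adding trivial summands if necessary, we may therefore assume $\mathcal H=\mathbb R^\ell$ with $\ell\geq2$.

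    Let $\nu$ be the uniform probability measure on the sphere of radius $\sqrt\ell$, so that $\int\langle\eta,\omega\rangle^2\,d\nu(\omega)=\norm\eta^2$. Given $t>0$, partition the sphere into Borel sets $A_1,\dots,A_M$ of equal measure and diameter at most $t$. (In spherical coordinates $\nu$ is a product measure, and it suffices to cut the range of each coordinate into many intervals of equal mass.) Pick $\omega_a\in A_a$.

    For $s\in S$, the matrix $(M\nu(\pi(s)A_a\cap A_b))_{a,b}$ is doubly stochastic. By Birkhoff's theorem, there is a permutation $\theta(s)$ such that $\pi(s)A_a$ meets $A_{\theta(s)a}$ for every $a$. This defines a homomorphism $\theta$, and
    \begin{equation*}
        \norm{\omega_{\theta(g)a}-\pi(g)\omega_a}\leq2t\abs g.
    \end{equation*}
    Indeed, this holds for $g=s$ by construction, for $g=s^{-1}$ by applying $\pi(s)^{-1}$, and in general by induction.

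    Let $\theta(g)$ act on $\mathbb R^M$ by $(\theta(g)u)(a)=u(\theta(g)^{-1}a)$ and put $u_i(a)=M^{-1/2}\langle\eta_i,\omega_a\rangle$. If $\abs g\leq R$ and $\omega\in A_a$, then
    \begin{equation*}
        \bigl\lvert M^{1/2}(u_i-\theta(g)u_j)(a)-\langle\eta_i-\pi(g)\eta_j,\omega\rangle\bigr\rvert\leq(2R+2)\,t\max_k\norm{\eta_k}.
    \end{equation*}
    By the triangle inequality in $L^2(\nu)$, the numbers $\abs{u_i-\theta(g)u_j}$ and $\norm{\eta_i-\pi(g)\eta_j}$ differ by at most the same amount. It remains to choose $t$ small enough.
\end{proof}

The lemma gives no control over long words, which may bring the orbits of $u_i$ and $u_j$ too close together. We prevent this by adding coordinates that record, modulo $2$, the edges used by a path in the Cayley graph of $\theta(F_S)$.

\begin{proposition}\label{prop:finite_group}
    Let a group $\Gamma$ act orthogonally on a real Hilbert space $\mathcal H$, let $\eta_1,\dots,\eta_n\in\mathcal H$ and $\varepsilon_1,\dots,\varepsilon_n>0$. There are a finite group $G$ acting orthogonally on some $\mathbb R^N$ and points $a_1,\dots,a_n\in\mathbb R^N$ such that the measures $\mu_i=\abs G^{-1}\sum_{g\in G}\delta_{ga_i}$ satisfy
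    \begin{equation*}
        W_2(\mu_i,\mu_j)^2=d_G(a_i,a_j)^2=d_\Gamma(\eta_i,\eta_j)^2+\varepsilon_i+\varepsilon_j\qquad(i\neq j).
    \end{equation*}
\end{proposition}
\begin{proof}
    Write $d_{ij}=d_\Gamma(\eta_i,\eta_j)$. Choose $\delta>0$ with $2n\delta\leq\min_i\varepsilon_i$ and an integer $R\geq1$ with $\delta R\geq\max_{i,j}d_{ij}^2$. Let $S=\{s_{ij}\mid i<j\}$ and choose a homomorphism $\pi\colon F_S\to\Gamma$ such that $\norm{\eta_i-\pi(s_{ij})\eta_j}^2\leq d_{ij}^2+\delta$. Let $\theta$ and $u_i\in\mathbb R^M$ be as in Lemma~\ref{lem:permutations}.

    Let $Q$ be the finite group $\theta(F_S)$. Its Cayley graph has edge set $Y=Q\times S$, where the edge $(q,s)$ joins $q$ and $q\theta(s)$. Loops and multiple edges are allowed, and $Q$ acts on the graph by left multiplication. For $B\subset Y$ let $\partial B$ be the set of vertices of odd degree in the subgraph $(Q,B)$, with loops counted twice. Then $\partial(B\sd B')=\partial B\sd\partial B'$ and $\partial(qB)=q\,\partial B$, where $\sd$ is the symmetric difference. The pairs $(B,q)$ with $B\subset Y$, $q\in Q$ form a finite group under $(B,q)(B',q')=(B\sd qB',qq')$, and
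    \begin{equation*}
        G=\bigl\{(B,q)\mid\partial B=\{1\}\sd\{q\}\bigr\}
    \end{equation*}
    is a subgroup. Its key property is the following:
    \begin{equation}\label{eq:short_word}
        \text{if }(B,q)\in G,\text{ then }q=\theta(g)\text{ for some }g\in F_S\text{ with }\abs g\leq\abs B.
    \end{equation}
    This is trivial for $q=1$. If $q\neq1$, then $1$ and $q$ are the only vertices of odd degree in $(Q,B)$. Every connected component contains an even number of such vertices, so $B$ contains a path from $1$ to $q$. The labels along this path spell a suitable word $g$.

    The group $G$ acts orthogonally on $\mathbb R^M\oplus\mathbb R^Y$ by
    \begin{equation*}
        (B,q)(u\oplus f)=qu\oplus(-1)^{1_B}f(q^{-1}\,\cdot\,).
    \end{equation*}
    For $b_i=u_i\oplus\frac12\sqrt\delta\,1_Y$ we have
    \begin{equation}\label{eq:penalty}
        \abs{b_i-(B,q)b_j}^2=\abs{u_i-qu_j}^2+\delta\abs B.
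    \end{equation}
    Let $i<j$. For the element of $G$ given by $B=\{(1,s_{ij})\}$ and $q=\theta(s_{ij})$, the right side of \eqref{eq:penalty} is at most $d_{ij}^2+3\delta$. Now let $(B,q)\in G$ be arbitrary. If $\abs B\geq R$, the right side of \eqref{eq:penalty} is at least $d_{ij}^2$. If $\abs B<R$, take $g$ as in \eqref{eq:short_word} to get
    \begin{equation*}
        \abs{u_i-qu_j}^2\geq\norm{\eta_i-\pi(g)\eta_j}^2-\delta\geq d_{ij}^2-\delta.
    \end{equation*}
    Hence the errors $r_{ij}=d_G(b_i,b_j)^2-d_{ij}^2$ satisfy $\abs{r_{ij}}\leq3\delta$.

    The symmetric matrix with diagonal entries $\varepsilon_i$ and off-diagonal entries $r_{ij}/2$ is diagonally dominant by the choice of $\delta$. Thus it is the Gram matrix of vectors $z_1,\dots,z_n\in\mathbb R^n$, and $\abs{z_i-z_j}^2=\varepsilon_i+\varepsilon_j-r_{ij}$ for $i\neq j$. Letting $G$ act trivially on $\mathbb R^n$ and setting $a_i=b_i\oplus z_i$, we obtain the second equality in the statement.

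    Finally, the supports of $\mu_i$ and $\mu_j$ are at distance $d_G(a_i,a_j)$, so that $W_2(\mu_i,\mu_j)\geq d_G(a_i,a_j)$. If $h\in G$ minimizes $\abs{a_i-ha_j}$, then the coupling $\abs G^{-1}\sum_g\delta_{(ga_i,gha_j)}$ attains this bound.
\end{proof}

\begin{theorem}[Classical models]\label{thm:models}
    Let $H$ be a Hilbert space, $\bm x\in\mathbb B(H)^d$ a tuple of self-adjoint operators, $\rho_1,\dots,\rho_n$ states on $H$ and $\varepsilon_1,\dots,\varepsilon_n>0$. There are $N\in\mathbb N$ and finitely supported probability measures $\mu_1,\dots,\mu_n$ on $\mathbb R^N$ such that
    \begin{equation*}
        W_2(\mu_i,\mu_j)^2=W(\rho_i,\rho_j)^2+\varepsilon_i+\varepsilon_j\qquad(i\neq j).
    \end{equation*}
\end{theorem}
\begin{proof}
    Apply Proposition~\ref{prop:finite_group} to the vectors $\eta_{\rho_i}$ from Theorem~\ref{thm:orbit}.
\end{proof}

\begin{remark}
    If none of the $\rho_i$ commutes with all of $x_1,\dots,x_d$, we may choose $\varepsilon_i=\frac12D(\rho_i,\rho_i)^2$. By \eqref{eq:D}, this gives $W_2(\mu_i,\mu_j)=D(\rho_i,\rho_j)$ for $i\neq j$. For such states, the original distance of De Palma and Trevisan is therefore exactly classical off the diagonal.
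\end{remark}

\begin{corollary}[Transfer of inequalities]\label{cor:transfer}
    For a continuous function $f\colon[0,\infty)^{n\times n}\to\mathbb R$, the following are equivalent.
    \begin{enumerate}
        \item[(i)] $f\bigl((W_2(\mu_i,\mu_j))_{i,j}\bigr)\geq0$ for all $N$ and all finitely supported probability measures $\mu_1,\dots,\mu_n$ on $\mathbb R^N$.
        \item[(ii)] $f\bigl((W(\rho_i,\rho_j))_{i,j}\bigr)\geq0$ for all $H$, all finite tuples of bounded cost operators and all states $\rho_1,\dots,\rho_n$ on $H$.
    \end{enumerate}
\end{corollary}
\begin{proof}
    For (i)$\implies$(ii), let $\varepsilon_i\to0$ in Theorem~\ref{thm:models}.

    For the converse, we recall how $W_2$ arises as a special case of $W$. Let $X\subset\mathbb R^N$ be finite, $H=\ell^2(X)$, $e_s$ the projection onto the basis vector at $s\in X$ and $x_k=\sum_ss_ke_s$. For probability measures $\mu$, $\nu$ on $X$ let $\rho=\sum_s\mu(s)e_s$ and $\sigma=\sum_t\nu(t)e_t$. If $\Phi\in\mathcal C(\rho,\sigma)$, then $\gamma(s,t)=\nu(t)\tr(e_t\Phi(e_s))$ is a coupling of $\mu$ and $\nu$ with $C_{\rho,\sigma}(\Phi)=\sum_{s,t}\abs{s-t}^2\gamma(s,t)$. Every coupling arises in this way: write it as $\nu(t)P(t,s)$ with a stochastic matrix $P$ and take $\Phi(a)=\sum_{s,t}P(t,s)\tr(e_sa)e_t$. Hence $W(\rho,\sigma)=W_2(\mu,\nu)$.
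\end{proof}

\begin{corollary}\label{cor:examples}
    Let $\sigma,\rho_1,\dots,\rho_n$ be states.
    \begin{enumerate}
        \item[(a)] If $\lambda_i\geq0$ and $\sum_i\lambda_i=1$, then
        \begin{equation*}
            \sum_{i,j=1}^n\lambda_i\lambda_jW(\rho_i,\rho_j)^2\leq2\sum_{i=1}^n\lambda_iW(\sigma,\rho_i)^2.
        \end{equation*}
        \item[(b)] If $(Z_m)_{m\geq0}$ is a stationary reversible Markov chain on $\{1,\dots,n\}$, then
        \begin{equation*}
            \mathbb E\,W(\rho_{Z_m},\rho_{Z_0})^2\leq m\,\mathbb E\,W(\rho_{Z_1},\rho_{Z_0})^2.
        \end{equation*}
        \item[(c)] Every map from a set of states to a Hilbert space that is $1$-Lipschitz with respect to $W$ has a $1$-Lipschitz extension to all states.
    \end{enumerate}
\end{corollary}
\begin{proof}
    The inequality in (b) holds in Hilbert spaces by \cite{Bal92} and passes from a metric space to its $2$-Wasserstein space by \cite[Theorem 1]{Zol16}. So it holds for $W$ by Corollary~\ref{cor:transfer}.

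    For the other parts, let $\varepsilon>0$. By Theorem~\ref{thm:orbit} there are vectors $\zeta_i=g_i\eta_{\rho_i}-\eta_\sigma$ with $\norm{\zeta_i}\leq W(\sigma,\rho_i)+\varepsilon$ and $\norm{\zeta_i-\zeta_j}\geq W(\rho_i,\rho_j)$. Part (a) follows from $\sum_{i,j}\lambda_i\lambda_j\norm{\zeta_i-\zeta_j}^2\leq2\sum_i\lambda_i\norm{\zeta_i}^2$.

    If $f$ is $1$-Lipschitz on a set $A$ and $\rho_1,\dots,\rho_n\in A$, then $\zeta_i\mapsto f(\rho_i)$ is $1$-Lipschitz and extends to the point $0$ by Kirszbraun's theorem. Hence the closed balls with centers $f(\rho)$ and radii $W(\sigma,\rho)+\varepsilon$, for $\rho\in A$ and $\varepsilon>0$, have the finite intersection property. By weak compactness they have a common point, which we can take as $f(\sigma)$. Now (c) follows from Zorn's lemma.
\end{proof}

\begin{remark}
    Part (a) is the Lang--Schroeder--Sturm inequality for nonnegative curvature \cite{LS97,Stu99}. For $n=2$ it is equivalent to the triangle inequality, as one sees by optimizing over the weights. For $n=3$ it is strictly stronger, since it fails for the graph metric of a star with three leaves.
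\end{remark}

\section{Exact models and cases of equality}\label{sec:exact}

In this section we study when a channel preserves the KMS norm of an operator. This leads to exact models for generic states (Theorem~\ref{thm:exact}), to the criterion for non-degeneracy (Theorem~\ref{thm:definite}) and to the strict triangle inequality (Theorem~\ref{thm:strict}).

The first lemma is a version of the existence of optimal plans from \cite{DPT21}. The next two use multiplicative domain arguments familiar from Petz's theory of sufficiency \cite{Pet88}.

\begin{lemma}\label{lem:optimizer}
    Let $\rho$, $\sigma$ be states on $H$ with support projections $p$, $q$, and view them as faithful states on $pH$, $qH$. There is a normal ucp map $\Phi\colon\mathbb B(pH)\to\mathbb B(qH)$ with $\Phi_\ast(\sigma)=\rho$ such that, with $a_k=px_kp$ and $b_k=qx_kq$,
    \begin{equation}\label{eq:defect}
        W(\rho,\sigma)^2=\sum_{k=1}^d\norm{\Phi(a_k)-b_k}_\sigma^2+\sum_{k=1}^d\bigl(\norm{a_k}_\rho^2-\norm{\Phi(a_k)}_\sigma^2\bigr).
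    \end{equation}
    In particular, the infimum defining $W(\rho,\sigma)$ is attained if $\rho$ and $\sigma$ are faithful.
\end{lemma}
\begin{proof}
    Let $(\Phi_m)$ be a minimizing sequence in $\mathcal C(\rho,\sigma)$. As $\tr(\sigma\Phi_m(1-p))=0$, the Kraus operators of $\Phi_m$ map $qH$ into $pH$. So $a\mapsto q\Phi_m(a)q$ is a ucp map from $\mathbb B(pH)$ to $\mathbb B(qH)$, and it sends $a_k$ to $q\Phi_m(x_k)q$. Let $\Phi$ be a cluster point of these maps in the pointwise weak$^\ast$ topology. Then $\Phi$ is ucp and $\tr(\sigma\Phi(a))=\tr(\rho a)$, which forces $\Phi$ to be normal because $\sigma$ is faithful on $qH$. Passing to the limit in the cost, we find $W(\rho,\sigma)^2=\sum_k(\norm{a_k}_\rho^2+\norm{b_k}_\sigma^2-2\langle\Phi(a_k),b_k\rangle_\sigma)$, which is \eqref{eq:defect}.
\end{proof}

By Lemma~\ref{lem:dual}, all summands in \eqref{eq:defect} are nonnegative.

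\begin{lemma}\label{lem:rigidity}
    Let $\rho$, $\sigma$ be faithful states on $H$, $K$ and let $\Phi\in\mathcal C(\rho,\sigma)$ have Kraus operators $(v_j)$. If $a\in\mathbb B(H)$ is self-adjoint and $\norm{\Phi(a)}_\sigma=\norm a_\rho$, then $\Phi^\dagger(\Phi(a))=a$ and $av_j=v_j\Phi(a)$ for all $j$.
\end{lemma}
\begin{proof}
    Let $b=\Phi(a)$. If a contraction $T$ preserves the norm of a vector, then $T^\ast T$ fixes this vector. Applied to $\Phi^{(2)}$ and $i_\rho(a)$, this gives $\Phi^\dagger(b)=a$. By the Kadison--Schwarz inequality, $\tr(\rho a^2)\leq\tr(\rho\Phi^\dagger(b^2))=\tr(\sigma b^2)$. Therefore
    \begin{equation*}
        \sum_j\norm{(av_j-v_jb)\sigma^{1/2}}_2^2=\tr\bigl(\sigma(\Phi(a^2)-b^2)\bigr)=\tr(\rho a^2)-\tr(\sigma b^2)\leq0,
    \end{equation*}
    and the claim follows since $\sigma^{1/2}$ has dense range.
\end{proof}

For a faithful state $\rho$ on a finite-dimensional Hilbert space let
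\begin{equation*}
    \Sigma(\rho)=\{\tr(\rho e)\mid e\neq0,1\text{ is a projection commuting with }\rho\}.
\end{equation*}
This is the finite set of sums of nonempty proper subfamilies of the eigenvalues of $\rho$, listed with multiplicity.

\begin{lemma}\label{lem:gap}
    If $\dim H<\infty$ and $\rho$, $\sigma$ are faithful states on $H$ with $\Sigma(\rho)\cap\Sigma(\sigma)=\emptyset$, then $\norm{T_\Phi}<1$ for all $\Phi\in\mathcal C(\rho,\sigma)$.
\end{lemma}
\begin{proof}
    Suppose that $\norm{T_\Phi}=1$. Then $\Phi$ preserves the KMS norm of a non-scalar self-adjoint operator. By Lemma~\ref{lem:rigidity}, this operator lies in the space $\mathcal N$ of fixed points of $\Theta=\Phi^\dagger\circ\Phi$. The same lemma, applied to $\Theta\in\mathcal C(\rho,\rho)$, shows that $\mathcal N$ is the commutant of the Kraus operators of $\Theta$ and their adjoints. In particular, $\mathcal N$ is a $\ast$-algebra and $\Theta(ac)=a\Theta(c)$ for $a\in\mathcal N$, $c\in\mathbb B(H)$.

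    Let $a\in\mathcal N$ and $a'=\rho^{1/2}a\rho^{-1/2}$. For all $c\in\mathbb B(H)$,
    \begin{equation*}
        \langle c,\Theta(a')\rangle_\rho=\langle\Theta(c),a'\rangle_\rho=\tr(\rho a\Theta(c^\ast))=\tr(\rho ac^\ast)=\langle c,a'\rangle_\rho.
    \end{equation*}
    Thus $\mathcal N$ is invariant under the diagonalizable map $a\mapsto a'$, and so it contains a non-scalar $c$ with $\rho^{1/2}c\rho^{-1/2}=\lambda c$ for some $\lambda>0$. If $\lambda=1$, then $c$ commutes with $\rho$. If $\lambda\neq1$, then $\det c=0$, and $c^\ast c$ is a non-scalar element of $\mathcal N$ that commutes with $\rho$. In both cases the $\ast$-algebra of elements of $\mathcal N$ commuting with $\rho$ contains a projection $e\neq0,1$.

    Let $f=\Phi(e)$. Then $0\leq f\leq1$ and $\norm f_\sigma^2=\langle e,\Theta(e)\rangle_\rho=\tr(\rho e)=\tr(\sigma f)$. This says $\tr(f\sigma^{1/2}(1-f)\sigma^{1/2})=0$, so $f\sigma^{1/2}(1-f)=0$. Hence $f\sigma^{1/2}=f\sigma^{1/2}f$ is self-adjoint, $f$ commutes with $\sigma$, and $f(1-f)=0$. Since $0<\tr(\rho e)<1$, we conclude that $\tr(\rho e)=\tr(\sigma f)$ belongs to $\Sigma(\rho)\cap\Sigma(\sigma)$, a contradiction.
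\end{proof}

\begin{theorem}[Exact models]\label{thm:exact}
    Let $\dim H<\infty$ and let $\rho_1,\dots,\rho_n$ be faithful states such that $\Sigma(\rho_1),\dots,\Sigma(\rho_n)$ are pairwise disjoint. For every tuple of cost operators there are finitely supported probability measures $\mu_1,\dots,\mu_n$ on some $\mathbb R^N$ such that $W_2(\mu_i,\mu_j)=W(\rho_i,\rho_j)$ for all $i,j$.
\end{theorem}
\begin{proof}
    If all $x_k$ are scalar, then $W=0$. Otherwise the vectors $\xi_i=\xi_{\rho_i}$ are nonzero. Let $E=\bigoplus_{i=1}^nE_{\rho_i}$ and $S=\{s_{ij}\mid i<j\}$. Let $T_{s_{ij}}$ be the operator on $E$ induced by an optimal element of $\mathcal C(\rho_i,\rho_j)$. As in the proof of Theorem~\ref{thm:orbit}, it follows from \eqref{eq:rules} that
    \begin{equation}\label{eq:sup}
        \sup_{g\in F_S}\langle\xi_j,T_g\xi_i\rangle=\sup_{\Phi\in\mathcal C(\rho_i,\rho_j)}\langle\xi_j,T_\Phi\xi_i\rangle\qquad(i<j).
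    \end{equation}
    By Lemma~\ref{lem:gap} there is $r\in(0,1)$ with $\norm{T_s}\leq r$ for all $s\in S$. Lemma~\ref{lem:dilation}, applied to the contractions $T_s/r$, yields $\pi_1$ and $V$ with $V^\ast\pi_1(g)V=r^{-\abs g}T_g$.

    Let $X$ be a finite subtree of the Cayley tree of $F_S$, with adjacency matrix $A$ and diagonal degree matrix $\Lambda$. The matrix $P=(r^{\abs{g^{-1}h}})_{g,h\in X}$ is positive semidefinite by Lemma~\ref{lem:dilation} for the scalar contractions $r$. If $g\neq h$, then exactly one neighbor of $g$ is closer to $h$ than $g$ is, and the others are farther away. From this one reads off
    \begin{equation*}
        \bigl(1-rA+r^2(\Lambda-1)\bigr)P=(1-r^2)1.
    \end{equation*}
    The first factor has norm at most $1+4\abs S$, so $P\geq\kappa$ with $\kappa=(1-r^2)/(1+4\abs S)$. As $\kappa$ does not depend on $X$, the function $g\mapsto r^{\abs g}-\kappa1_{\{1\}}(g)$ is positive definite on $F_S$. Write it as $\langle\zeta,\pi_2(g)\zeta\rangle$ with an orthogonal representation $\pi_2$.

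    The vectors $\zeta_i=V\xi_i\otimes\zeta$ satisfy $\norm{\zeta_i}^2=(1-\kappa)\norm{\xi_i}^2$ and
    \begin{equation*}
        \langle\zeta_j,(\pi_1\otimes\pi_2)(g)\zeta_i\rangle=\langle\xi_j,T_g\xi_i\rangle\qquad(i\neq j,\ g\in F_S),
    \end{equation*}
    where for $g=1$ both sides vanish. Let $\eta_i=m_{\rho_i}\oplus\zeta_i$, with $F_S$ acting trivially on the first summand. By \eqref{eq:centered} and \eqref{eq:sup},
    \begin{equation*}
        d_{F_S}(\eta_i,\eta_j)^2=W(\rho_i,\rho_j)^2-\kappa\norm{\xi_i}^2-\kappa\norm{\xi_j}^2\qquad(i\neq j).
    \end{equation*}
    Now apply Proposition~\ref{prop:finite_group} with $\varepsilon_i=\kappa\norm{\xi_i}^2$.
\end{proof}

\begin{remark}
    The hypothesis of Theorem~\ref{thm:exact} excludes only finitely many nontrivial affine relations between the eigenvalues of $\rho_1,\dots,\rho_n$. It therefore holds on an open set of $n$-tuples of states whose complement has Lebesgue measure zero.
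\end{remark}

We say that $\bm x$ \emph{separates pure states} if $\rho\mapsto(\tr(\rho x_k))_{k=1}^d$ is injective on the states of rank one, and that $\bm x$ is \emph{irreducible} if only the scalars commute with all $x_k$.

\begin{theorem}[Non-degeneracy]\label{thm:definite}
    Let $H$ be a separable Hilbert space and $\bm x\in\mathbb B(H)^d$ a tuple of self-adjoint operators.
    \begin{enumerate}
        \item[(a)] $W$ is a metric on the set of all states if and only if $\bm x$ separates pure states.
        \item[(b)] $W$ is a metric on the set of faithful states if and only if $\bm x$ is irreducible.
    \end{enumerate}
\end{theorem}
\begin{proof}
    By Theorem~\ref{thm:orbit}, $W$ is a pseudometric. If $\rho$, $\sigma$ are pure, then $E_\rho=E_\sigma=0$ and $W(\rho,\sigma)=\abs{m_\rho-m_\sigma}$, where $m_{\rho,k}=\tr(\rho x_k)$. So the condition in (a) is necessary. If $\bm x$ is not irreducible, it commutes with a non-scalar unitary $u$. Choose a faithful state $\sigma$ that does not commute with $u$. The map $a\mapsto u^\ast au$ belongs to $\mathcal C(u\sigma u^\ast,\sigma)$ and has cost zero, so the condition in (b) is necessary as well.

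    Conversely, let $W(\rho,\sigma)=0$, and let $\Phi$ be as in Lemma~\ref{lem:optimizer}, with Kraus operators $v_j\colon qH\to pH$. All summands in \eqref{eq:defect} vanish, so $\Phi(a_k)=b_k$, and $a_kv_j=v_jb_k$ by Lemma~\ref{lem:rigidity}. It suffices to show that each $v_j$ acts on $qH$ as a scalar $c_j$, for then $\rho=\sum_j\abs{c_j}^2\sigma=\sigma$. In case (b) this is immediate, because $a_k=b_k=x_k$.

    In case (a), observe that a linear isometry $u\colon qH\to H$ with $\langle u\eta,x_ku\eta\rangle=\langle\eta,x_k\eta\rangle$ for all $k$ and all $\eta\in qH$ maps each $\eta$ into $\mathbb C\eta$, and hence acts as a scalar. This applies to every unitary on $qH$ that commutes with all $b_k$, so $(b_1,\dots,b_d)$ is irreducible on $qH$. Since $v_j^\ast v_j$ commutes with all $b_k$, every nonzero $v_j$ is a multiple of an isometry $u$ with $u^\ast a_ku=b_k$. By the same observation, $u$ acts as a scalar.
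\end{proof}

\begin{theorem}[Strict triangle inequality]\label{thm:strict}
    Let $\dim H<\infty$ and let $\bm x$ be irreducible. If $\rho$, $\sigma$, $\tau$ are faithful states and $\sigma\notin\{\rho,\tau\}$, then
    \begin{equation*}
        W(\rho,\tau)<W(\rho,\sigma)+W(\sigma,\tau).
    \end{equation*}
\end{theorem}
\begin{proof}
    The numbers $\alpha=W(\rho,\sigma)$ and $\beta=W(\tau,\sigma)$ are positive by Theorem~\ref{thm:definite}. Let $\Phi_1\in\mathcal C(\rho,\sigma)$ and $\Phi_2\in\mathcal C(\tau,\sigma)$ be optimal, and put $y_k=\Phi_1(x_k)$, $z_k=\Phi_2(x_k)$. We extend the KMS inner product to $d$-tuples by summation. Expanding the cost of $\Phi_2^\dagger\circ\Phi_1\in\mathcal C(\rho,\tau)$, we obtain
    \begin{equation*}
        W(\rho,\tau)^2\leq\norm{\bm x}_\rho^2+\norm{\bm x}_\tau^2-2\langle\bm y,\bm z\rangle_\sigma=\alpha^2+\beta^2-2\langle\bm y-\bm x,\bm z-\bm x\rangle_\sigma.
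    \end{equation*}
    By \eqref{eq:defect}, $\norm{\bm y-\bm x}_\sigma\leq\alpha$ and $\norm{\bm z-\bm x}_\sigma\leq\beta$. Suppose that $W(\rho,\tau)\geq\alpha+\beta$. Then equality holds in these two estimates and in the Cauchy--Schwarz inequality, so that $(\alpha+\beta)\bm x=\beta\bm y+\alpha\bm z$.

    By \eqref{eq:defect} again, $\norm{y_k}_\sigma=\norm{x_k}_\rho$ for all $k$. By Lemma~\ref{lem:rigidity}, a nonzero Kraus operator $v$ of $\Phi_1$ satisfies $x_kv=vy_k$. Then $vv^\ast$ commutes with all $x_k$, so $v$ is a multiple of a unitary and $\norm{y_k}_2=\norm{x_k}_2$. In the same way, $\norm{z_k}_2=\norm{x_k}_2$. Strict convexity of the Hilbert--Schmidt norm now gives $\bm y=\bm x$, contradicting $\norm{\bm y-\bm x}_\sigma=\alpha>0$.
\end{proof}

\section{Extension to unbounded costs and von Neumann algebras}\label{sec:unbounded}

In this section we show that the classical models require neither bounded cost operators, nor type I algebras, nor complete positivity.

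\begin{definition}[Admissible states]
    Let $\bm x$ be a $d$-tuple of possibly unbounded self-adjoint operators on $H$. Let $\rho$ be a state with nonzero eigenvalues $\lambda_\alpha$ and corresponding orthonormal eigenvectors $e_\alpha$. We call $\rho$ \emph{admissible} if, for every $k$, all $e_\alpha$ lie in $\dom(x_k)$ and the matrix
    \begin{equation*}
        \bigl((\lambda_\alpha\lambda_\beta)^{1/4}\langle e_\alpha,x_ke_\beta\rangle\bigr)_{\alpha,\beta}
    \end{equation*}
    is square summable. We denote by $i_\rho(x_k)$ the Hilbert--Schmidt operator that has this matrix and vanishes on $\ker\rho$.
\end{definition}

States with finite second moments in the sense of \cite[Section 3]{Wir25} are admissible. So are the states of finite energy of \cite{DPT21}, for which $\sum_\alpha\lambda_\alpha\norm{x_ke_\alpha}^2<\infty$, because $2(\lambda_\alpha\lambda_\beta)^{1/2}\leq\lambda_\alpha+\lambda_\beta$. Truncating the matrix to finitely many indices shows that $i_\rho(x_k)\in L_\rho$. Following \cite{Wir25}, we put
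\begin{equation}\label{eq:unbounded}
    W(\rho,\sigma)^2=\inf_{\Phi\in\mathcal C(\rho,\sigma)}\sum_{k=1}^d\bigl(\norm{i_\rho(x_k)}_2^2+\norm{i_\sigma(x_k)}_2^2-2\langle\Phi^{(2)}i_\rho(x_k),i_\sigma(x_k)\rangle_2\bigr).
\end{equation}

\begin{corollary}
    Theorems~\ref{thm:orbit} and~\ref{thm:models}, the implication (i)$\implies$(ii) of Corollary~\ref{cor:transfer} and Corollary~\ref{cor:examples} hold for unbounded cost operators on the set of admissible states.
\end{corollary}
\begin{proof}
    The cost operators enter the proofs only through \eqref{eq:centered}, which follows from \eqref{eq:unbounded} since $i_\rho(x_k)\in L_\rho$.
\end{proof}

\begin{remark}
    In contrast, Theorem~\ref{thm:definite}(b) fails for the irreducible pair of position and momentum on $L^2(\mathbb R)$. Let $u$ be multiplication by the sign function. It commutes with both operators on $C_c^\infty(\mathbb R\setminus\{0\})$. Choose an orthonormal basis $(e_\alpha)_{\alpha\in\mathbb N}$ of $L^2(\mathbb R)$ in this space such that $e_1$ is not an eigenvector of $u$. Let $\sigma$ be a faithful state with these eigenvectors whose eigenvalues are distinct and decay fast enough for the energy to be finite. Then $u\sigma u\neq\sigma$, but $a\mapsto uau$ has cost zero, so $W(u\sigma u,\sigma)=0$.
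\end{remark}

Finally, let $\mathcal M$ be a von Neumann algebra and $\varphi$ a faithful normal state on $\mathcal M$ with GNS vector $\Omega_\varphi$ and modular operator $\Delta_\varphi$. Put $i_\varphi(a)=\Delta_\varphi^{1/4}a\Omega_\varphi$ and $\langle a,b\rangle_\varphi=\langle i_\varphi(a),i_\varphi(b)\rangle$, and let $L_\varphi$ be the real Hilbert space generated by the vectors $i_\varphi(a)$ with $a=a^\ast$. By a \emph{system} we mean a triple $(\mathcal M,\varphi,\bm\zeta)$ with $\bm\zeta\in L_\varphi^d$.

We use the following result from \cite{AC82,Pet84}. If $\psi$ is a faithful normal state on $\mathcal N$ and $\Phi\colon\mathcal M\to\mathcal N$ is unital and positive with $\psi\circ\Phi=\varphi$, then there is a unital positive map $\Phi^\dagger\colon\mathcal N\to\mathcal M$ with $\varphi\circ\Phi^\dagger=\psi$ and $\langle\Phi(a),b\rangle_\psi=\langle a,\Phi^\dagger(b)\rangle_\varphi$. It is completely positive if $\Phi$ is.

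Unital positive maps are contractive and $\norm a_\varphi\leq\norm a$, so the second paragraph of the proof of Lemma~\ref{lem:dual} applies and yields a contraction $\Phi^{(2)}\colon L_\varphi\to L_\psi$. We can thus define the divergence between two systems by \eqref{eq:unbounded}, with their tuples $\bm\zeta$ in place of $(i_\rho(x_k))_k$ and $(i_\sigma(x_k))_k$. There are two versions, according to whether the infimum is taken over all state-preserving ucp maps or over all state-preserving unital positive maps.

\begin{corollary}
    For both versions of the divergence, Theorems~\ref{thm:orbit} and~\ref{thm:models} hold on every set of systems. In particular, both satisfy every inequality as in Corollary~\ref{cor:transfer}(i).
\end{corollary}
\begin{proof}
    Both classes of maps contain the identities and the maps $a\mapsto\varphi(a)1$, and they are closed under composition and under $\Phi\mapsto\Phi^\dagger$. Hence \eqref{eq:rules} and \eqref{eq:centered} hold with $\Omega_\varphi$ in place of $\rho^{1/2}$. The proof of Theorem~\ref{thm:orbit}, with the direct sum indexed by the given systems, uses nothing else. The models are then provided by Proposition~\ref{prop:finite_group}.
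\end{proof}

\end{document}
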